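\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newenvironment{altproof}[1]{\noindent{\bf Proof of #1}.}{\nopagebreak\mbox{}\hfill$\Box$\par\addvspace{0.5cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Be}{\mathrm{b}}

\begin{document}
\begin{center}
{\Large\bf The topology of positive solutions to logistic type equations with harvesting in convex domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We show that neither convexity of the habitat nor uniqueness of the solution limits the topological complexity of a logistic steady state. In smooth uniformly convex domains of large dimension, the unique stable positive solution of a logistic type equation with harvesting, with constant coefficients and concave growth, can have a superlevel set whose first $m+1$ Betti numbers are all as large as we please, for any $m$. The same is true of the linear equation $-\Delta u=1+\lambda u$ with $\lambda/\lambda_1$ positive and arbitrarily small, although $\sqrt u$ is concave when $\lambda\le0$. The proof takes products of domains to amplify a small overshoot of the heat flow in a three dimensional polyhedron.

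\section{Introduction}

This paper is about the shape of the positive solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}-\Delta u=\lambda u-g(u)-\mu h&\mbox{in }\Omega,\\ u=0&\mbox{on }\partial\Omega,\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$ is a bounded convex domain. Here $u$ is the equilibrium density of a population in a habitat with a hostile boundary, $\lambda$ is its growth rate, $g$ accounts for crowding, and $\mu h\ge0$ is a harvest with constant yield. The superlevel set $\{u>t\}$ is the region where the density exceeds $t$. Since the environment is homogeneous and convex, one expects this region to be a single patch without holes, at least for a light harvest.

Oruganti, Shi and Shivaji \cite{OSS} studied (\ref{eq}) for $g(u)=u^2$. Gir\~ao and Tehrani \cite{GT} proved that positive solutions exist for small $\mu$ without any power-like behavior of $g$. Their main requirements on $g$ are that $g(u)/u$ vanish at zero, at a power rate, and diverge at infinity. Their work is our starting point: we ask what the solutions look like in this generality.

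For equations $-\Delta u=f(u)$ in convex domains the question has a long history. The first eigenfunction is log-concave \cite{BL}, and the square root of the torsion function is concave \cite{ML,Ke}. These results extend to nonlinearities obeying suitable structural conditions \cite{Ko,Ke,BMS}; see \cite{HN} for a review. Lions \cite{L} expected the superlevel sets to be convex for every $f$. Hamel, Nadirashvili and Sire \cite{HNS} disproved this, and Zhang \cite{Z} recently obtained nonconvex superlevel sets for strictly stable solutions in the plane. However, Cabr\'e and Chanillo \cite{CC} proved that, for $f\ge0$, a stable solution in a planar domain with positively curved boundary has only one critical point. Its superlevel sets are therefore topological discs. The stable solutions with many maxima constructed in \cite{GG,DG} live in nonconvex domains.

We prove that in large dimension the topology of the superlevel sets can be arbitrarily complicated, and that this requires neither a nonconcave reaction nor multiple solutions. Let $m$ and $k$ be given. In Theorem~\ref{thm} we find a smooth uniformly convex $\Omega$ and constants $\lambda,\delta>0$ such that, for the strictly convex function
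\begin{equation}\label{g}
g(u)=\frac{u^2}{1+u}+\delta u^2
\end{equation}
and all small $\mu\geq 0$, the only stable positive solution of (\ref{eq}) has a superlevel set with at least $k$ components and at least $k$ independent holes of each dimension $1,\dots,m$. For $\mu=0$ it is the only positive solution. By contrast, when $g$ is a power and $h$ is constant, strictly stable solutions are log-concave (Proposition~\ref{power}). So the passage from powers to general $g$, which does not affect existence, changes the shape completely.

The phenomenon is in fact linear. We deduce it from the same statement for
\begin{equation}\label{lin}
-\Delta u=1+\lambda u\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,
\end{equation}
with $0<\lambda<\eps\lambda_1(\Omega)$ and $\eps$ arbitrary (Theorem~\ref{thm0}). For $\lambda\le0$ the function $\sqrt u$ is concave \cite{Ke}. Thus no range $\lambda<\eps\lambda_1$ with $\eps>0$ independent of $N$ guarantees even that superlevel sets are connected.

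The solution of (\ref{lin}) is an integral in time of log-concave solutions of the heat equation. On a product of many domains, Laplace's method turns this integral into a maximum over time. If the normalized heat flow has its largest values at several different times and places, the superlevel sets resemble unions of convex sets. We find one polyhedron where this begins to happen, and combine dilates of it to build up homology. Taking powers to amplify an inequality is a familiar device, and large dimension was used by de Dios Pont \cite{dDP} to disprove the hot spots conjecture for convex sets. The construction here is different from his. It gives no explicit value for the dimension and says nothing about small $N$.

Section~\ref{setup} contains the hypotheses and some preliminaries. In Section~\ref{related} we reduce the study of (\ref{lin}) to that of certain envelopes of heat flows. Envelopes with the required homology are constructed in Section~\ref{homology}. Section~\ref{logistic} returns to (\ref{eq}), and Section~\ref{powers} treats the case where $g$ is a power. The perturbation computation for the polyhedron is in the Appendix.

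Throughout, $\lambda_j(\omega)$ and $\varphi_j$ are the Dirichlet eigenvalues and eigenfunctions of a bounded domain $\omega$, with $\varphi_1>0$. Homology is singular with rational coefficients, and $\Be_j=\dim H_j$.

\section{The setup}\label{setup}

Our hypotheses on the domain and on the harvest are the following.
\begin{enumerate}
\item[({\bf H}$\Omega$)] The domain $\Omega\subset\R^N$ is bounded, smooth and convex, and all principal curvatures of $\partial\Omega$ are positive.
\item[({\bf H}$h$)] The function $h\in L^\infty(\Omega)$ is nonnegative.
\end{enumerate}
A solution $u$ of (\ref{eq}) is {\em stable} if the first Dirichlet eigenvalue of $-\Delta-\lambda+g'(u)$ is nonnegative, and {\em strictly stable} if it is positive.

Let ${\bf k}=(k_0,\dots,k_m)$ be nonnegative integers with $k_0\ge1$. We say that a continuous function $v$ is {\em of type} ${\bf k}$ if, for some $t>0$,
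$$\Be_j(\{v>t\})\ge k_j\qquad\mbox{for }0\le j\le m.$$
This property passes to approximations in the following sense.

\begin{Lem}\label{transfer}
Let $v:D\to\R$ and $v_n:D_n\to\R$ be continuous. Let $\iota_n:D\to D_n$ and $\pi_n:D_n\to D$ be continuous maps such that $\pi_n\circ\iota_n$ is the identity. Suppose that, as $n\to\infty$,
\begin{enumerate}
\item[{\bf (a)}] $v_n\circ\iota_n\ge v-o(1)$ uniformly on compact subsets of $D$;
\item[{\bf (b)}] $v_n\le v\circ\pi_n+o(1)$ uniformly on $D_n$.
\end{enumerate}
If $v$ is of type ${\bf k}$, then so is $v_n$ for large $n$.
\end{Lem}
\begin{proof}
For each $j$ choose $k_j$ cycles which are independent in $H_j(\{v>t\})$. They are all supported in a compact set $K\subset\{v>t\}$. Fix $t'$ with $t<t'<\min_Kv$. For large $n$ we have $\iota_n(K)\subset\{v_n>t'\}$ and $\pi_n(\{v_n>t'\})\subset\{v>t\}$. The images of our cycles under $\iota_n$ are independent in $H_j(\{v_n>t'\})$, because $\pi_n$ sends them back to independent classes.
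\end{proof}

For a bounded convex open set $\omega$, let $S_\omega(x,s)$ solve the heat equation $\partial_sS=\Delta S$ in $\omega$ with initial value $1$ and zero boundary values. Put
$$\Psi_\omega(x,s)=e^{\lambda_1(\omega)s}S_\omega(x,s).$$
We use the following standard facts.
\begin{enumerate}
\item[({\bf S}1)] We have $0<S_\omega\le1$, $\Psi_{\omega\times\omega'}((x,x'),s)=\Psi_\omega(x,s)\Psi_{\omega'}(x',s)$ and $\Psi_{r\omega}(rx,r^2s)=\Psi_\omega(x,s)$. If $\omega_n$ increases to $\omega$, then $S_{\omega_n}$ increases to $S_\omega$.
\item[({\bf S}2)] The functions $S_\omega(\cdot,s)$ and $\varphi_1$ are log-concave (Brascamp and Lieb \cite{BL}).
\item[({\bf S}3)] Let $c_j=\int\varphi_j/\int\varphi_j^2$. As $s\to\infty$, $\Psi_\omega(\cdot,s)$ converges uniformly to $\Psi_\omega(\cdot,\infty):=c_1\varphi_1$. Hence $\Psi_\omega$ is bounded, positive and continuous on $\omega\times[0,\infty]$. If $\lambda_2$ is simple, then in $C^1_{\rm loc}(\omega)$
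$$\Psi_\omega(\cdot,s)=c_1\varphi_1+e^{-(\lambda_2-\lambda_1)s}\big(c_2\varphi_2+o(1)\big).$$
\item[({\bf S}4)] For $\lambda<\lambda_1(\Omega)$, the unique solution of (\ref{lin}) is
$$u(x)=\int_0^\infty e^{\lambda s}S_\Omega(x,s)\,ds.$$
\end{enumerate}

\section{A related problem}\label{related}

We first study the linear problem.

\begin{Thm}\label{thm0}
Given ${\bf k}=(k_0,\dots,k_m)$ and $0<\eps<1$, there is $N_0$ with the following property. For every $N\ge N_0$ there exist $\Omega\subset\R^N$ satisfying {\rm ({\bf H}$\Omega$)} and $\lambda\in(0,\eps\lambda_1(\Omega))$ such that the solution of {\rm (\ref{lin})} is of type ${\bf k}$.
\end{Thm}

The proof will be completed in the next section. We call a {\em profile} any function
\begin{equation}\label{profile}
\ell(x,s)=\sum_{i=1}^d\theta_i\log\Psi_{\omega_i}(x^i,s/\rho_i),\qquad x=(x^1,\dots,x^d)\in D=\omega_1\times\dots\times\omega_d,
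\end{equation}
where $s\in[0,\infty]$, the $\omega_i$ are bounded convex open sets, and $\theta_i,\rho_i>0$. Its {\em envelope} is
$$\Lambda(x)=\max_{0\le s\le\infty}\ell(x,s).$$
By ({\bf S}1) and ({\bf S}3), $\ell(x,0)=0$, $\ell(x,s)\le Cs$, and $e^{\ell(\cdot,s)}\to e^{\ell(\cdot,\infty)}$ uniformly on $D$. The envelope is continuous, bounded and nonnegative.

\begin{Lem}\label{tensor}
If the envelope of some profile is of type ${\bf k}$, then there are a bounded convex open set $\Omega$ and $\lambda\in(0,\lambda_1(\Omega))$ such that the solution of {\rm (\ref{lin})} is of type ${\bf k}$.
\end{Lem}
\begin{proof}
Let $\ell$ be as in (\ref{profile}), let $n_i=\lceil n\theta_i\rceil$, and take the Cartesian product
$$\Omega_n=\prod_{i=1}^d(\sqrt{\rho_i}\,\omega_i)^{n_i},\qquad\lambda=\lambda_1(\Omega_n)-1.$$
Then $\lambda>0$ for large $n$. Write the points of $\Omega_n$ as $X=(\sqrt{\rho_i}\,x^i_q)$, with $x^i_q\in\omega_i$ and $1\le q\le n_i$. By ({\bf S}1) and ({\bf S}4), the solution of (\ref{lin}) is
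$$u_n(X)=\int_0^\infty e^{-s}\prod_{i=1}^d\prod_{q=1}^{n_i}\Psi_{\omega_i}(x^i_q,s/\rho_i)\,ds.$$
Let $\pi_n(X)\in D$ have $i$-th component $n_i^{-1}\sum_qx^i_q$, and let $\iota_n(x)$ be the point with $x^i_q=x^i$ for all $q$. By ({\bf S}2), replacing each $x^i_q$ by the corresponding mean does not decrease the integrand. Since $0\le n_i-n\theta_i<1$ and the $\Psi_{\omega_i}$ are bounded,
$$u_n(X)\le Ce^{n\Lambda(\pi_n(X))}.$$

Now fix a compact set $K\subset D$ and $\eta>0$. For $x\in K$ the factors $\Psi_{\omega_i}(x^i,\cdot)$ are bounded away from zero. The function $\ell$ is continuous on the compact set $K\times[0,\infty]$. So the set of times at which $\ell(x,s)>\Lambda(x)-\eta$ has measure, with respect to $e^{-s}ds$, bounded below uniformly in $x\in K$. It follows that
$$u_n(\iota_n(x))\ge c\,e^{n(\Lambda(x)-\eta)}\qquad\mbox{for }x\in K,$$
with $c>0$ independent of $n$. Lemma~\ref{transfer} shows that $n^{-1}\log u_n$, and hence $u_n$, is of type ${\bf k}$ for large $n$.
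\end{proof}

All our envelopes will be made from an interval and from the polyhedron provided by

\begin{Prop}\label{poly}
There is a bounded convex polyhedron $\omega\subset\R^3$ such that $\lambda_2(\omega)$ is simple, $\varphi_1$ has a unique maximum point $p$, and
$$\varphi_2(p)\int_\omega\varphi_2>0,\qquad\nabla\varphi_2(p)\ne0.$$
\end{Prop}

We postpone the proof to the Appendix. By ({\bf S}3), there is $s_0>0$ such that
\begin{equation}\label{over}
\Psi_\omega(p,s)>\Psi_\omega(p,\infty)\quad\mbox{and}\quad\nabla\Psi_\omega(p,s)\ne0\qquad\mbox{for }s_0\le s<\infty.
\end{equation}
In words, the normalized heat flow overshoots its limit while its hot spot is still moving.

\begin{Lem}\label{base}
There is a profile $\ell_0$ on $D_0=\omega\times\omega$, with envelope $\alpha$, such that the concave function $\beta=\ell_0(\cdot,\infty)$ has a unique maximum point $x_0$ and
$$0<\beta(x_0)\le\alpha(x_0)<\sup_{D_0}\alpha.$$
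\end{Lem}
\begin{proof}
For a large $R$ take
$$\ell_0((x^1,x^2),s)=\log\Psi_\omega(x^1,s)+\log\Psi_\omega(x^2,Rs),$$
so that $x_0=(p,p)$. Let $\gamma(s)=\log\Psi_\omega(p,s)$. Then $\gamma(s)\le\lambda_1s$, and $\gamma(\infty)>0$ because $\varphi_1(p)\int\varphi_1>\int\varphi_1^2$. By (\ref{over}), $\gamma$ attains its maximum at some $s_1\in(0,\infty)$.

Suppose $Rs_1\ge s_0$ and $\lambda_1s_0/R<\gamma(\infty)$. The function $\ell_0(x_0,s)=\gamma(s)+\gamma(Rs)$ exceeds $\gamma(s_1)+\gamma(\infty)$ at $s=s_1$. It is smaller than this number for $s\le s_0/R$ and for $s=\infty$. So its maximum $\alpha(x_0)$ is attained at a time $s_*$ with $s_0<Rs_*<\infty$. By (\ref{over}), the gradient of $\ell_0(\cdot,s_*)$ at $x_0$ is not zero. Hence $\sup\alpha>\alpha(x_0)$.
\end{proof}

\section{Superlevel sets for the related problem}\label{homology}

We keep $\ell_0$, $\alpha$, $\beta$ and $x_0$ as in Lemma~\ref{base}. Let $\ell$ be any profile on a set $D$, with envelope $\Lambda$. For $\theta,w>0$ define
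\begin{equation}\label{star}
\Lambda^*(x,z)=\max\{\theta\alpha(x),\ \theta\beta(x)+w+\Lambda(z)\},\qquad(x,z)\in D_0\times D.
\end{equation}
We obtain this function by running three heat flows on widely separated time scales.

\begin{Lem}\label{scales}
If $\Lambda^*$ is of type ${\bf k}$, then so is the envelope of some profile.
\end{Lem}
\begin{proof}
For the interval $I=(-\pi/2,\pi/2)$, the function $\Psi_I(\cdot,s)$ is even and log-concave. Therefore
$$\Psi_I(y,s)\le\Psi_I(0,s)=\frac4\pi\sum_{q=0}^\infty\frac{(-1)^q}{2q+1}e^{-4q(q+1)s}\le\frac4\pi=\Psi_I(0,\infty).$$
Put $\sigma=w/\log(4/\pi)$ and consider, on $D_0\times I\times D$, the profile
$$\ell_n(x,y,z,s)=\theta\ell_0(x,s)+\sigma\log\Psi_I(y,s/n)+\ell(z,s/n^2),$$
with envelope $\Lambda_n$. We apply Lemma~\ref{transfer} with $\iota_n(x,z)=(x,0,z)$ and $\pi_n(x,y,z)=(x,z)$.

For $s\le\sqrt n$ we have $\ell_n\le\theta\alpha(x)+C/\sqrt n$. For $s\ge\sqrt n$ we have, uniformly,
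$$e^{\ell_n}\le\big(e^{\theta\beta(x)}+o(1)\big)e^{w+\Lambda(z)}\le e^{\Lambda^*(x,z)}+o(1).$$
As $\Lambda^*\ge0$, this gives {\bf (b)}. For fixed $s\in(0,\infty)$, locally uniformly in $(x,z)$,
$$\ell_n(x,0,z,s)\to\theta\ell_0(x,s),\qquad\ell_n(x,0,z,n^2s)\to\theta\beta(x)+w+\ell(z,s).$$
The supremum over $s$ of these continuous limits is $\Lambda^*(x,z)$. On a compact set, finitely many values of $s$ suffice to approach it within any given error. This gives {\bf (a)}.
\end{proof}

Depending on $w$, the operation (\ref{star}) either adds a component or raises the dimension of every hole.

\begin{Lem}\label{topology}
Suppose $\Lambda$ is of type $(k_0,\dots,k_m)$.
\begin{enumerate}
\item[{\bf (i)}] For some $\theta,w>0$, $\Lambda^*$ is of type $(k_0+1,k_1,\dots,k_m)$.
\item[{\bf (ii)}] For some $\theta,w>0$, $\Lambda^*$ is of type $(1,k_0-1,k_1,\dots,k_m)$.
\end{enumerate}
\end{Lem}
\begin{proof}
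Let $V=\{\Lambda>t\}$ be a superlevel set with the stated Betti numbers. Fix $\tau$ with $\alpha(x_0)<\tau<\sup\alpha$, and set
$$A=\{\alpha>\tau\},\qquad\beta_0=\beta(x_0),\qquad\beta_A=\sup_A\beta.$$
The open set $A$ is nonempty and misses a neighborhood of $x_0$. Since $\beta$ is concave and $x_0$ is its only maximum point, $\beta_A<\beta_0<\tau$. Take $\theta$ so large that
\begin{equation}\label{theta}
\theta(\beta_0-\beta_A)>\sup\Lambda,\qquad\theta(\tau-\beta_0)>t.
\end{equation}
Then $\{\Lambda^*>\theta\tau\}$ is the union of the open sets
$$U_1=A\times D,\qquad U_2=\{(x,z):\theta\beta(x)+w+\Lambda(z)>\theta\tau\}.$$

{\bf (i)} Choose $w=\theta(\tau-\beta_0)-t$, so that
$$U_2=\{(x,z):\Lambda(z)>t+\theta(\beta_0-\beta(x))\}.$$
By (\ref{theta}), $U_2$ does not meet $U_1$. The map $(x,z)\mapsto(x_0,z)$ retracts $U_2$ onto $\{x_0\}\times V$, so $\Be_j(U_2)\ge\Be_j(V)$ for all $j$. The set $U_1$ contributes at least one more component.

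{\bf (ii)} Choose $w=\theta(\tau-\beta_A)-t$, so that
$$U_2=\{(x,z):\Lambda(z)>t+\theta(\beta_A-\beta(x))\}.$$
The projection $P(x,z)=z$ maps $U_1\cap U_2$ into $V$. Also $\{x_0\}\times D\subset U_2$, by (\ref{theta}) and $\Lambda\ge0$. We claim that, for every $j\ge0$, the composition
\begin{equation}\label{MV}
H_{j+1}(U_1\cup U_2)\stackrel{\partial}{\longrightarrow}\widetilde H_j(U_1\cap U_2)\stackrel{P_*}{\longrightarrow}\widetilde H_j(V)
\end{equation}
is onto. Here $\partial$ is the connecting map of the reduced Mayer--Vietoris sequence.

Let $\zeta$ be a reduced $j$-cycle in $V$, supported in a compact set $K\subset V$. Choose $x_1\in A$ with
$$\theta(\beta_A-\beta(x_1))<\min_K\Lambda-t.$$
Then $\{x_1\}\times\zeta$ is a cycle in $U_1\cap U_2$. It bounds in $U_1$, which contains the convex set $\{x_1\}\times D$. By concavity, $\beta\ge\beta(x_1)$ on the segment $[x_1,x_0]$, so $[x_1,x_0]\times K\subset U_2$. Thus our cycle is homologous in $U_2$ to $\{x_0\}\times\zeta$, which bounds in $\{x_0\}\times D\subset U_2$. By exactness, the class of $\{x_1\}\times\zeta$ lies in the image of $\partial$, and $P_*$ sends it to the class of $\zeta$. This proves the claim.

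From (\ref{MV}) we get $\Be_1(U_1\cup U_2)\ge k_0-1$ and $\Be_{j+1}(U_1\cup U_2)\ge k_j$ for $1\le j\le m$.
\end{proof}

\begin{altproof}{Theorem~\ref{thm0}}
We show by induction on $m$ that for every ${\bf k}$ some envelope is of type ${\bf k}$. The envelope $\alpha$ is of type $(1)$. Repeated use of Lemmas~\ref{topology}~{\bf (i)} and~\ref{scales} gives every type $(k_0)$. For $m\ge1$, start from an envelope of type $(k_1+1,k_2,\dots,k_m)$. Apply Lemma~\ref{topology}~{\bf (ii)} once and then Lemma~\ref{topology}~{\bf (i)} $k_0-1$ times, using Lemma~\ref{scales} after each step. The result is of type ${\bf k}$.

Lemma~\ref{tensor} now provides a bounded convex set $\Omega'\subset\R^{N'}$ and $\lambda\in(0,\lambda_1(\Omega'))$ for which the solution $u$ of (\ref{lin}) is of type ${\bf k}$. We keep this $\lambda$ and enlarge the dimension. For $n\ge1$ put
$$I_n=(-n^{1/4},n^{1/4}),\qquad\Omega'_n=\Omega'\times(I_n)^n\subset\R^{N'+n}.$$
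Then $\lambda_1(\Omega'_n)=\lambda_1(\Omega')+\pi^2\sqrt n/4$, which exceeds $\lambda/\eps$ for large $n$. The solution of (\ref{lin}) in $\Omega'_n$ is
$$u_n(x,y)=\int_0^\infty e^{\lambda s}S_{\Omega'}(x,s)\prod_{q=1}^nS_{I_n}(y_q,s)\,ds\le u(x).$$
The reflection principle gives $S_{I_n}(0,s)\ge1-2e^{-\sqrt n/(4s)}$, so $S_{I_n}(0,s)^n\to1$ for each $s$. Since $e^{\lambda s}S_{\Omega'}\le Ce^{-(\lambda_1(\Omega')-\lambda)s}$, we have $u_n(\cdot,0)\to u$ uniformly. By Lemma~\ref{transfer}, $u_n$ is of type ${\bf k}$ for all large $n$.

Finally fix such an $n$, and exhaust $\Omega'_n$ by an increasing sequence of domains satisfying ({\bf H}$\Omega$). Their first eigenvalues are at least $\lambda_1(\Omega'_n)$. The corresponding solutions of (\ref{lin}), extended by zero, increase to $u_n$ by ({\bf S}1) and ({\bf S}4). The convergence is locally uniform by Dini's theorem. A last application of Lemma~\ref{transfer} completes the proof.
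\end{altproof}

\section{The logistic equation with harvesting}\label{logistic}

The function (\ref{g}) is smooth and strictly convex on $[0,\infty)$. It is $O(u^2)$ at zero and superlinear at infinity, so it belongs to the class considered in \cite{GT}.

\begin{Thm}\label{thm}
Given ${\bf k}=(k_0,\dots,k_m)$, for every sufficiently large $N$ there exist $\Omega\subset\R^N$ satisfying {\rm ({\bf H}$\Omega$)} and constants $\lambda,\delta>0$ such that the following holds with $g$ as in {\rm (\ref{g})}. For every $h$ satisfying {\rm ({\bf H}$h$)} there is $\mu_0>0$ such that, for $0\le\mu\le\mu_0$, problem {\rm (\ref{eq})} has exactly one stable positive solution $u_\mu$. This solution is strictly stable and of type ${\bf k}$. It is the largest positive solution, and for $\mu=0$ it is the only one.
\end{Thm}
\begin{proof}
By Theorem~\ref{thm0} there are $\Omega_0$ satisfying ({\bf H}$\Omega$) and $\lambda_0\in(0,\lambda_1(\Omega_0))$ such that the solution $U$ of $-\Delta U=1+\lambda_0U$ in $H^1_0(\Omega_0)$ is of type ${\bf k}$. For $v\ge0$ let
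$$f_n(v)=\lambda_0v+\frac{nv}{1+nv}-\frac{v^2}n.$$
These functions are strictly concave and vanish at zero. For $v>0$ they increase with $n$ to $1+\lambda_0v$. Consider
\begin{equation}\label{fn}
-\Delta v=f_n(v)\ \mbox{ in }\Omega_0,\qquad v=0\ \mbox{ on }\partial\Omega_0.
\end{equation}
If $n>\lambda_1(\Omega_0)$, small multiples of $\varphi_1$ are subsolutions lying below the supersolution $U$. So (\ref{fn}) has a positive solution $v_n\le U$. It is the only positive solution, because $f_n(v)/v$ is strictly decreasing \cite{BO}. Since $v_n$ is a subsolution of the problem with index $n+1$, the sequence $(v_n)$ increases. By elliptic estimates it converges uniformly to a positive solution of $-\Delta v=1+\lambda_0v$, that is, to $U$. By Lemma~\ref{transfer} we may fix $n$ such that $v_n$ is of type ${\bf k}$.

Now set
$$\Omega=\sqrt n\,\Omega_0,\qquad u_0(x)=n\,v_n(x/\sqrt n),\qquad\lambda=1+\lambda_0/n,\qquad\delta=n^{-3}.$$
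Then $-\Delta u_0=f_n(u_0/n)=\lambda u_0-g(u_0)$. So $u_0$ is the only positive solution of (\ref{eq}) for $\mu=0$, and it is of type ${\bf k}$. Write $f(u)=\lambda u-g(u)$. Strict concavity gives
$$-\Delta u_0-f'(u_0)u_0=f(u_0)-f'(u_0)u_0>0,$$
so $u_0$ is strictly stable. The Implicit Function Theorem in $W^{2,q}(\Omega)\cap H^1_0(\Omega)$, with $q>N$, provides solutions $u_\mu$ for small $\mu$ such that $u_\mu\to u_0$ in $C^1(\overline\Omega)$. By Hopf's lemma, the outward normal derivative of $u_0$ is negative. Hence, for small $\mu$, the function $u_\mu$ is positive. It is strictly stable by continuity of the first eigenvalue, and of type ${\bf k}$ by Lemma~\ref{transfer}.

Lastly, let $u$ and $v$ be positive solutions of (\ref{eq}) with $u$ stable, and put $\xi=(v-u)^+$. If $\xi\not\equiv0$, then
$$\int_\Omega|\nabla\xi|^2=\int_\Omega(f(v)-f(u))\xi<\int_\Omega f'(u)\xi^2,$$
which contradicts stability. So a stable positive solution is the largest positive solution, and there is only one.
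\end{proof}

\section{The case where $g$ is a power}\label{powers}

For the classical crowding terms, the expected picture is correct in every dimension and for every size of a uniform harvest. The proof is a variant of Korevaar's concavity maximum principle \cite{Ko}, with stability in place of the usual monotonicity assumption.

\begin{Prop}\label{power}
Assume {\rm ({\bf H}$\Omega$)}, $g(u)=u^q$ with $q>1$, $h\equiv1$ and $\mu\ge0$. Then every strictly stable nonnegative solution $u\not\equiv0$ of {\rm (\ref{eq})} is positive and log-concave.
\end{Prop}
\begin{proof}
Both $f(u)=\lambda u-u^q-\mu$ and $\Phi(v)=e^{-v}f(e^v)$ are concave. By strict stability there is $\phi$, positive on $\overline\Omega$, with $-\Delta\phi-f'(u)\phi=1$ in $\Omega$ and $\phi=1$ on $\partial\Omega$. Suppose that
$$\sigma=\max_{y,z\in\overline\Omega}\frac{\sqrt{u(y)u(z)}-u(x)}{\phi(x)}>0,\qquad\mbox{where }x=\frac{y+z}2.$$
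At a maximum point, $u(y)$ and $u(z)$ are positive. Let $v=\log u$ near $y$ and $z$; then $\Delta v+|\nabla v|^2+\Phi(v)=0$. Moving $y$ and $z$ in opposite directions shows that $\nabla v(y)=\nabla v(z)$. So $W(\xi)=\sqrt{u(y+\xi)u(z+\xi)}$ satisfies
$$\Delta W(0)=-W(0)\,\frac{\Phi(v(y))+\Phi(v(z))}2\ge-f(W(0)).$$
The function $W(\xi)-u(x+\xi)-\sigma\phi(x+\xi)$ attains its maximum, zero, at $\xi=0$. Therefore, at the point $x$,
$$0\ge-f(u+\sigma\phi)+f(u)+\sigma f'(u)\phi+\sigma\ge\sigma,$$
a contradiction. Thus $u$ is log-concave, and $\{u>0\}$ is convex. If $\mu>0$, then $u$ cannot vanish on an open set, so this convex set is dense and equals $\Omega$. If $\mu=0$, the strong maximum principle gives $u>0$.
\end{proof}

\section{Appendix}

\begin{altproof}{Proposition~\ref{poly}}
We tilt the faces of a box. For $r_1,r_2\in(0,\pi/2)$, $a_1,a_2\in\R$ and small $\eps$, consider the convex polyhedron
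$$\omega_\eps=\{(x,y_1,y_2):|x|<\pi/2,\ |y_i|<r_i(1+\eps a_ix)\mbox{ for }i=1,2\}.$$
Put $\kappa_i=\pi/(2r_i)>1$ and $e_q(x)=\sin q(x+\pi/2)$. The first two eigenvalues of $\omega_0$ are simple. They are $\lambda_j=j^2+\kappa_1^2+\kappa_2^2$, for $j=1,2$, with
$$\varphi_j=e_j(x)\cos(\kappa_1y_1)\cos(\kappa_2y_2),\qquad e_1=\cos x,\quad e_2=-\sin2x.$$
In particular $\int\varphi_2=0$, $\varphi_2(0)=0$ and $\nabla\varphi_2(0)=(-2,0,0)$.

{\em The derivatives of the eigenfunctions.} The polyhedron $\omega_\eps$ is the image of $\omega_0$ under ${\rm id}+\eps X$, where $X=(0,a_1xy_1,a_2xy_2)$. Pull the eigenvalue problem back to $\omega_0$. By the Implicit Function Theorem, the two simple eigenvalues and suitably normalized pulled back eigenfunctions depend smoothly on $\eps$ in $H^1_0(\omega_0)$. By interior estimates the dependence is also smooth in $C^2_{\rm loc}(\omega_0)$. The eigenvalues are even in $\eps$, because $\omega_{-\eps}$ is a reflection of $\omega_\eps$. Consequently (see \cite[Chapter~5]{HP}), the derivative $\varphi_j'$ at $\eps=0$ of the eigenfunction $\varphi_j^\eps$ of $\omega_\eps$ satisfies
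\begin{equation}\label{shape}
\Delta\varphi_j'+\lambda_j\varphi_j'=0\ \mbox{ in }\omega_0,\qquad\varphi_j'+X\cdot\nabla\varphi_j\in H^1_0(\omega_0).
\end{equation}

We solve (\ref{shape}) by separation of variables. Expand $xe_j=\sum_{q\ge1}c_{jq}e_q$. Then $c_{jq}=O(q^{-3})$, and $c_{jq}=0$ when $j+q$ is even. Also $c_{21}\ne0$, since $x\sin2x\cos x\ge0$. For $r\in(0,\pi/2)$ define
$$w_j(x,y;r)=\sum_{j+q\ {\rm odd}}c_{jq}\,e_q(x)\,\frac{\cos(\nu_{jq}y/r)}{\cos\nu_{jq}},\qquad\nu_{jq}^2=\frac{\pi^2}4+(j^2-q^2)r^2.$$
No denominator vanishes: $\nu_{jq}^2<\pi^2/4$ for $q>j$, while $\pi/2<\nu_{21}<\pi$. The series converges in $H^1$. It vanishes for $x=\pm\pi/2$ and equals $xe_j$ for $y=\pm r$. On the faces $y_1=\pm r_1$ we have $-X\cdot\nabla\varphi_j=\frac\pi2a_1xe_j\cos(\kappa_2y_2)$, and similarly on $y_2=\pm r_2$. Hence
\begin{equation}\label{der}
\varphi_j'=\frac\pi2\Big[a_1w_j(x,y_1;r_1)\cos(\kappa_2y_2)+a_2w_j(x,y_2;r_2)\cos(\kappa_1y_1)\Big],
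\end{equation}
up to a multiple of $\varphi_j$ which does not affect the quantities below.

{\em Two linear forms in $(a_1,a_2)$.} The origin is a nondegenerate maximum of $\varphi_1$. So $\varphi_1^\eps$ has a nondegenerate critical point $p_\eps$ near the origin, depending smoothly on $\eps$. By ({\bf S}2), it is the unique maximum point. Differentiating $\nabla\varphi_1^\eps(p_\eps)=0$ shows that the first coordinate of $p_\eps$ has derivative $\partial_x\varphi_1'(0)$ at $\eps=0$. Using (\ref{der}), we obtain at $\eps=0$
\begin{align}
\frac d{d\eps}\int_{\omega_\eps}\varphi_2^\eps&=\int_{\omega_0}\varphi_2'=|\omega_0|\big[a_1\mathcal I(r_1)+a_2\mathcal I(r_2)\big],\label{I}\\
\frac d{d\eps}\varphi_2^\eps(p_\eps)&=\varphi_2'(0)-2\partial_x\varphi_1'(0)=\frac\pi2\big[a_1\mathcal J(r_1)+a_2\mathcal J(r_2)\big],\label{J}
\end{align}
where
$$\mathcal I(r)=\sum_{q\ {\rm odd}}\frac{2c_{2q}}{\pi q}\,\frac{\tan\nu_{2q}}{\nu_{2q}},\qquad
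\mathcal J(r)=\sum_{q\ {\rm odd}}\frac{c_{2q}e_q(0)}{\cos\nu_{2q}}-2\sum_{q\ {\rm even}}\frac{c_{1q}e_q'(0)}{\cos\nu_{1q}}.$$

{\em The functions $\mathcal I$ and $\mathcal J$ are linearly independent on $(0,\pi/2)$.} Each term of these series is a meromorphic function of $r$. Those with $q>j$ have no pole on $(0,\infty)$. Their sums converge uniformly in a complex neighborhood of any compact subset of $(0,\infty)$, since $\nu_{jq}=\pm iqr+O(1/q)$ there. So $\mathcal I$ and $\mathcal J$ continue meromorphically along $(0,\infty)$, with poles coming only from the terms containing $\nu_{21}$.

Suppose $\xi\mathcal I+\eta\mathcal J=0$ on $(0,\pi/2)$, with $\xi,\eta$ constant. The identity persists under continuation. Multiply it by $\cos\nu_{21}$ and let $\nu_{21}\to\nu$, where $\nu=3\pi/2$ or $\nu=5\pi/2$. Since $c_{21}\ne0$, we get
$$\xi\,\frac{2\sin\nu}{\pi\nu}+\eta=0$$
for both values of $\nu$. The two coefficients of $\xi$ have opposite signs, so $\xi=\eta=0$.

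We may therefore choose $r_1,r_2\in(0,\pi/2)$ with $\mathcal I(r_1)\mathcal J(r_2)\ne\mathcal I(r_2)\mathcal J(r_1)$, and then $a_1,a_2$ such that (\ref{I}) and (\ref{J}) are both positive. For small $\eps>0$, both $\int\varphi_2^\eps$ and $\varphi_2^\eps(p_\eps)$ are positive. Moreover $\lambda_2(\omega_\eps)$ is simple, and $\nabla\varphi_2^\eps(p_\eps)$ is close to $(-2,0,0)$. We take $\omega=\omega_\eps$.
\end{altproof}

\end{document}
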